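\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\Pn}{$\rm P_{nai}$}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{thm}[lem]{Theorem}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}

\title[Universal ping-pong partners]{Acylindrically Hyperbolic Groups have Universal Ping-Pong Partners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an acylindrically hyperbolic group without non-trivial finite normal subgroups contains an infinite subset $S$ such that each non-trivial element generates a free product with all but at most one element of $S$. For finitely generated groups we find, in every word metric, the sharp asymptotics of the length needed for a common ping-pong partner of $m$ arbitrary elements.
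\end{abstract}

\maketitle

\section{Introduction}

A discrete group is {\it $C^*$-simple} when the $C^*$-algebra generated by its left regular representation is simple. The first examples were the non-abelian free groups, treated by Powers \cite{Pow}. Bekka, Cowling and de la Harpe \cite{BCH} found a combinatorial condition which implies both $C^*$-simplicity and uniqueness of the trace. To state it, we write $\la H,Q\ra=H*Q$, for subgroups $H,Q$ of a group $G$, if the canonical map $H*Q\to G$ is injective.

\begin{defn}
An element $s\in G$ of infinite order is a {\it partner} of a subgroup $H$ if $\la H,s\ra=H*\la s\ra$. It is a partner of an element $f$ if it is a partner of $\la f\ra$, and a {\it common partner} of a set $F$ if it is a partner of each $f\in F$. The group $G$ has {\it property \Pn} if every finite subset of $G\setminus\{1\}$ has a common partner.
\end{defn}

Arzhantseva and Minasyan \cite{AM} proved \Pn{} for non-elementary groups which are hyperbolic relative to proper subgroups and have no non-trivial finite normal subgroups. These groups are acylindrically hyperbolic in the sense of Osin \cite{Osin}, as are most mapping class groups, ${\rm Out}(F_n)$ for $n\ge2$, and many others. Acylindrically hyperbolic groups without non-trivial finite normal subgroups are $C^*$-simple by Dahmani, Guirardel and Osin \cite{DGO}; see \cite{Oz} for finer properties of their $C^*$-algebras. Abbott and Dahmani \cite{AD} showed that they have \Pn, and Abbott and Hull \cite{AH} showed that a long random walk is likely to be a common partner of a fixed finite set. On the quantitative side, Bradford and Sisto \cite{BS} found non-solutions of length $O(\log n)$ to mixed equations of length $n$, and common non-solutions of length $O(n)$ to all equations whose constants have length at most $n$.

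In these results the partner is chosen after the set $F$. Our goal is to reverse this order. The main result of the paper is

\begin{thm}\label{thm:main}
Let $G$ be an acylindrically hyperbolic group without non-trivial finite normal subgroups. Then $G$ contains a free subgroup $Q$ with an infinite basis $S$ such that the following hold.
\begin{itemize}
\item[(a)] For every subgroup $H\le G$ which is not acylindrically hyperbolic, in particular for every cyclic subgroup, there is $s\in S$ such that
$$\la H,S\setminus\{s\}\ra=H*\la S\setminus\{s\}\ra .$$
\item[(b)] $Q$ is a free factor of $\la Q,f\ra$ for every $f\in G$.
\end{itemize}
\end{thm}

One exception in (a) is unavoidable, as $H=\la s\ra$ shows. The conclusion also fails for the subgroup generated by two elements of $S$, so some restriction on $H$ is needed.

\begin{cor}\label{cor:equiv}
For an acylindrically hyperbolic group $G$ the following are equivalent.
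\begin{itemize}
\item[(i)] $G$ has no non-trivial finite normal subgroups;
\item[(ii)] there are $a,b\in G$ such that every $f\ne1$ has $a$ or $b$ as a partner;
\item[(iii)] there is an infinite set $S\subset G$ such that, for every finite $F\subset G\setminus\{1\}$, all but at most $|F|$ elements of $S$ are common partners of $F$.
\end{itemize}
\end{cor}

\begin{proof}
By Theorem \ref{thm:main}, (i) implies (iii). Any two elements of $S$ then satisfy (ii). Finally, a non-trivial element of a finite normal subgroup has no partner.
\end{proof}

Our second result says how short and how abundant the partners are. Nothing is assumed in it about the lengths of the elements of $F$.

\begin{thm}\label{thm:count}
Let $G$ be a finitely generated acylindrically hyperbolic group without non-trivial finite normal subgroups. Let $B(R)$ be the ball of radius $R$ with respect to an arbitrary finite generating set. Fix a non-elementary cobounded acylindrical action of $G$ on a hyperbolic space. For every $\zeta>0$ there is $c>0$ such that the following hold for all large $R$.
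\begin{itemize}
\item[(a)] For every $F\subset G\setminus\{1\}$ with $|F|\le|B(R)|^{1-\zeta}$, all but at most $e^{-cR}|B(R)|$ elements of $B(R)$ are common partners of $F$.
\item[(b)] If $G$ is torsion-free, then all but at most $e^{-cR}|B(R)|$ elements $s\in B(R)$ are common partners of the whole set $G\setminus\la s\ra$.
\item[(c)] All but at most $e^{-cR}|B(R)|$ elements of $B(R)$ are partners of all elliptic subgroups simultaneously.
\end{itemize}
\end{thm}

One cannot take $\zeta=0$ in (a), since $B(R)\setminus\{1\}$ has no common partner in $B(R)$. Nor can one allow torsion in (b): if $t\neq1$ has finite order, then $s$ is never a partner of $st$. Let $\omega=\lim\frac1R\log|B(R)|$ be the growth rate of $G$, which is positive.

\begin{cor}\label{cor:length}
Under the assumptions of Theorem \ref{thm:count}, let $R(m)$ be the least $R$ such that every $m$-element subset of $G\setminus\{1\}$ has a common partner in $B(R)$. Then
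$$\lim_{m\to\infty}\frac{R(m)}{\log m}=\frac1\omega .$$
If $G$ is torsion-free, then the least size of a subset of $G\setminus\{1\}$ without a common partner in $B(R)$ is $(\frac12+o(1))|B(R)|$.
\end{cor}

\begin{proof}
The first claim follows from part (a) and the example $B(R)\setminus\{1\}$. Let $G$ be torsion-free. If $s,s'$ are as in (b) and $\la s\ra\cap\la s'\ra\ne\{1\}$, then each is a power of the other, so $s'=s^{\pm1}$. Thus each $f\ne1$ rules out at most two such elements. Conversely, a set containing one element from each pair $\{s,s^{-1}\}$ in $B(R)\setminus\{1\}$ has no common partner in $B(R)$.
\end{proof}

For groups with torsion we determine this least size only as $|B(R)|^{1-o(1)}$.

Our ping-pong argument uses a form of the projection axioms of Bestvina, Bromberg and Fujiwara \cite{BBF}, together with a Nielsen move in the spirit of Kapovich and Weidmann \cite{KW}. Matching of geodesics is borrowed from the theory of random walks \cite{MS}. Barriers, and counting by insertion of a loxodromic element, are adapted from Yang \cite{Yang}. In arbitrary word metrics, genericity of loxodromic elements is due to Choi \cite{Choi}, and exponential genericity to Ding and Yang \cite{DY}. Lemma \ref{lem:gap} is a growth gap of the kind studied in \cite{DY}; we prove it in the form needed here and claim no priority for it.

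\section{Acylindrically hyperbolic groups and their properties}

Let $X$ be a geodesic space whose triangles are $\delta$-thin in the tripod sense, with $\delta\ge1$. We write $O(r)$ for a quantity bounded by an {\it absolute} constant times $r$. Two geodesic segments are {\it matched} if some isometry between them moves each point by at most $2\delta$. A {\it projection} of $x$ to a set $A$ is a point $p\in A$ with $d(x,p)\le d(x,A)+1$. An isometry, or a group of isometries, is {\it elliptic} if it has bounded orbits. An isometry $h$ is {\it loxodromic} if its stable translation length $\lim d(x,h^nx)/n$ is positive.

We use the following standard facts (see \cite{CDP}), in which $\Delta\ge\delta$.

\begin{itemize}
\item[(H1)] If the corresponding endpoints of two geodesics are at most $r$ apart, then the first geodesic, shortened by $r$ at both ends, is matched with a subsegment of the second.
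\item[(H2)] Let $p,p'$ be projections of $x,x'$ to a $\Delta$-quasi-convex set. Then $d(p,p')\le d(x,x')+O(\Delta)$. Unless $d(p,p')=O(\Delta)$, the geodesic $[x,x']$ passes within $O(\Delta)$ of $p$ and $p'$, in this order.
\item[(H3)] Suppose that the Gromov products at the vertices of a broken geodesic are at most $\Delta$, and its sides are longer than a suitable absolute multiple of $\Delta$. Then a geodesic joining two of its points passes within $O(\Delta)$ of the intermediate vertices, in their order.
\item[(H4)] There is an absolute constant $C_1$ such that an elliptic isometry $h$ moves the midpoint of any $[x,hx]$ by at most $C_1\delta$. If such an $h$ moves the endpoints of a geodesic by at most $r$, then it moves its points at distance at least $r$ from the endpoints by at most $C_1\delta$.
\item[(H5)] If the stable translation length of $h$ exceeds a suitable absolute multiple of $\delta$, then $h$ translates along a bi-infinite broken geodesic as in (H3) with $\Delta=O(\delta)$. Every $x\in X$ lies within $d(x,hx)$ of this line.
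\end{itemize}

An isometric action of $G$ on $X$ is {\it acylindrical} if for each $r$ there are $D,N$ such that any two points at distance at least $D$ are both moved by at most $r$ by no more than $N$ elements. The group $G$ is {\it acylindrically hyperbolic} if it has such an action which is {\it non-elementary}, that is, the orbits are unbounded and $G$ is not virtually cyclic. The action can then be chosen cobounded \cite[Thm.~1.2]{Osin}. We fix $o\in X$ and put $\|g\|=d(o,go)$. A subgroup $P$ is {\it malnormal} if $P\cap gPg^{-1}=\{1\}$ for all $g\notin P$.

\begin{lem}\label{lem:acyl}
Let $G$ act acylindrically on $X$.
\begin{itemize}
\item[(a)] {\rm(\cite[Thm.~1.1]{Osin}, \cite[Lemma 2.2]{Bow})} Each subgroup of $G$ is elliptic, virtually cyclic or acylindrically hyperbolic. Each element is elliptic or loxodromic, and the stable translation lengths of loxodromic elements are bounded away from zero.
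\item[(b)] {\rm(\cite[Lemma 5.6]{Hull}, \cite[Sec.~6]{DGO})} Suppose that the action is non-elementary and cobounded, and $G$ has no non-trivial finite normal subgroups. Then some loxodromic element generates a malnormal subgroup $P$, and the projections to $Po$ of the sets $hPo$, $h\notin P$, have uniformly bounded diameters.
\end{itemize}
\end{lem}

Suppose that $G$ is generated by a subgroup $P$ and a subset $W$, and let $\Gamma$ be its Cayley graph with respect to the alphabet $W\sqcup P$. For $p,p'\in P$ let $\hat d(p,p')\in[0,\infty]$ be the least length of a path from $p$ to $p'$ in $\Gamma$ which uses no $P$-labelled edge between vertices of $P$. This metric is $P$-invariant. The next statement summarizes what we need about hyperbolically embedded subgroups.

\begin{lem}[\cite{DGO}, Thm.~2.24, Props.~4.14, 4.33; \cite{Osin}, Thm.~5.4]\label{lem:he}
Let $G$ be as in Theorem \ref{thm:main}. There are a malnormal free subgroup $P$ of rank $2$, a set $W$ and a constant $C>0$ with the following properties. The graph $\Gamma$ is hyperbolic, $G$ acts on it acylindrically, and $\hat d$-balls of finite radius are finite. If a side of a geodesic $n$-gon in $\Gamma$ is a $P$-labelled edge joining $p,p'\in P$, and no other edge of the polygon has both ends in $P$, then $\hat d(p,p')\le Cn$.
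\end{lem}

\section{Proof of the main result}

In the lemmas of this section $G$ is any group acting isometrically on $X$, and $P$ is a torsion-free malnormal subgroup.

\begin{defn}
Let $P$ act isometrically on a metric space $Z$, in which infinite distances are allowed. Given a map $\pi\colon G\setminus P\to Z$, put
$$\rho(g,h)=d(\pi(g),\pi(h)),\qquad \alpha(g)=\rho(g,g^{-1}).$$
For $\theta>0$, we call $\pi$ a {\it $\theta$-projection} if
\begin{itemize}
\item[(P1)] $\pi(pgp')=p\pi(g)$ for all $p,p'\in P$ and $g\notin P$;
\item[(P2)] if $g,h\notin P$ and $\rho(g^{-1},h)>\theta$, then $gh\notin P$ and $\rho(gh,g)\le\theta$;
\item[(P3)] for each $h\in G$, the elements $g$ such that $g,gh\notin P$ and $\rho(g,gh)>\theta$ lie in at most $\|h\|+1$ cosets $Pg$.
\end{itemize}
A non-trivial subgroup $Q\le P$ is {\it deep} if $d(z,qz)>100\theta$ for all $z\in Z$ and $q\in Q\setminus\{1\}$.
\end{defn}

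Note that the conclusion $gh\notin P$ in (P2) already follows from (P1).

\begin{lem}\label{lem:proj}
{\rm(a)} Suppose that $P$ preserves a $\Delta$-quasi-convex set $A\ni o$, where $\Delta\ge\delta$, and that for each $h\notin P$ the projections to $A$ of the points of $hA$ form a set of diameter at most $\Delta$. Then there is a $\theta$-projection with $Z=A$ and $\theta=O(\Delta)$, such that $\pi(g)$ is a projection of a point of $gA$.

{\rm(b)} In the setting of Lemma \ref{lem:he}, with $X=\Gamma$ and $o=1$, there is a $6C$-projection with $Z=(P,\hat d)$.
\end{lem}

\begin{proof}
By malnormality, $P$ acts freely on the cosets $gP\ne P$. So in both cases it suffices to choose $\pi$ on one coset in each orbit and to extend it by (P1).

(a) Let $\theta$ be a large absolute multiple of $\Delta$. If $\rho(g^{-1},h)>\theta$, then the projections of $A$ and $ghA$ to $gA$ are at least $\theta-2\Delta$ apart. Let $\pi(gh)$ be a projection of $x\in ghA$. By (H2), some $y\in[x,\pi(gh)]$ lies within $O(\Delta)$ of $gA$. Since $\pi(gh)$ is also a projection of $y$ to $A$, we get $\rho(gh,g)=O(\Delta)$. This gives (P2).

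If $\rho(g,gh)>\theta$, then a subsegment of $[o,ho]$ of length at least $\theta-O(\Delta)$ lies within $O(\Delta)$ of $g^{-1}A$. Subsegments arising from different cosets $Pg$ overlap in length $O(\Delta)$. Hence their midpoints are at least $1$ apart, which gives (P3).

(b) Let $\pi(g)$ be the initial vertex of a shortest path from $P$ to $gP$. Suppose that some geodesic from $gP$ to $hP$ avoids $P$. Together with the two shortest paths, and at most one edge in each of $P,gP,hP$, it forms a hexagon. Thus $\rho(g,h)\le6C$.

In particular, if $\rho(g,gh)>6C$, then $gx\in P$ for a vertex $x$ of a fixed geodesic $[1,h]$. This is (P3). If $\rho(g^{-1},h)>6C$, then the shortest path from $P$ to $ghP$ meets $gP$. Its initial part, the shortest path to $gP$ and at most two edges form a quadrilateral, so $\rho(gh,g)\le4C$.
\end{proof}

In the next three lemmas we fix a $\theta$-projection.

\begin{lem}\label{lem:chain}
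{\rm(a)} If $g_1,\dots,g_k\notin P$ and $\rho(g_i^{-1},g_{i+1})>2\theta$ for all $i<k$, then $g_1\cdots g_k\notin P$ and $\rho(g_1\cdots g_k,g_1)\le\theta$.

{\rm(b)} If $\alpha(h)>3\theta$, then $h^n\notin P$, $\rho(h^{\pm n},h^{\pm1})\le\theta$ and $\|h^n\|\ge n-2$ for all $n\ge1$.
\end{lem}

\begin{proof}
By induction $\rho(g_2\cdots g_k,g_2)\le\theta$. So $\rho(g_1^{-1},g_2\cdots g_k)>\theta$, and (P2) gives (a). The first two claims of (b) follow. For $0<i<n$ the cosets $Ph^{-i}$ are distinct and $\rho(h^{-i},h^{n-i})>\theta$, so (P3) gives the third.
\end{proof}

\begin{lem}\label{lem:cluster}
Let $H\le G$ and $H\cap P=\{1\}$.
\begin{itemize}
\item[(a)] If $\alpha\le10\theta$ on $H\setminus\{1\}$, then $\pi(H\setminus\{1\})$ has diameter at most $32\theta$.
\item[(b)] Suppose that $H$ is virtually cyclic, $h,u\in H\setminus\{1\}$ and $\alpha(h)>10\theta$. Then $\pi(u)$ lies within $3\theta$ of $\pi(h)$ or $\pi(h^{-1})$. If $u$ commutes with $h$, then $\alpha(u)>2\theta$.
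\end{itemize}
\end{lem}

\begin{proof}
(a) Let $g,h\in H\setminus\{1\}$ and $\rho(g^{-1},h)>\theta$. By (P2), both $\rho(gh,g)$ and $\rho((gh)^{-1},h^{-1})$ are at most $\theta$. Hence
$$\rho(g^{-1},h)\le\alpha(g)+\theta+\alpha(gh)+\theta+\alpha(h)\le32\theta .$$

(b) By Lemma \ref{lem:chain}, $h$ has infinite order, so some $\la h^{n_0}\ra$ with $n_0\ge1$ is normal in $H$. Thus there is $\tau=\pm1$ such that $uh^n=h^{\tau n}u$ for all multiples $n$ of $n_0$. Choose $\sigma=\pm1$ with $\rho(u^{-1},h^\sigma)>5\theta$, and let $n$ be a large multiple of $n_0$. Then $\rho(u^{-1},h^{\sigma n})>\theta$, so (P2) gives
$$\rho(u,h^{\tau\sigma n}u)=\rho(u,uh^{\sigma n})\le\theta .$$
The cosets $Ph^i$ are distinct, so (P3) gives $\rho(h^{\tau\sigma n}u,h^{\tau\sigma n})\le\theta$ for large $n$. Therefore $\rho(u,h^{\tau\sigma})\le3\theta$. If $u$ commutes with $h$, then $\tau=1$ and $\alpha(u)>5\theta-3\theta$.
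\end{proof}

\begin{lem}\label{lem:pp}
Let $Q\le P$ be deep, and let $H\le G$ satisfy $H\cap P=\{1\}$.
\begin{itemize}
\item[(a)] If $H$ is elliptic, then $\la H,Q\ra=H*Q$.
\item[(b)] If $H$ is virtually cyclic, then there is $q_0\in Q\setminus\{1\}$ such that $\la H,Q_0\ra=H*Q_0$ for every $Q_0\le Q$ not containing $q_0$.
\item[(c)] For every $f\in G\setminus P$ there is $q\in Q$ such that $\la Q,f\ra=Q*\la qf\ra$.
\end{itemize}
\end{lem}

\begin{proof}
Call $q\in Q\setminus\{1\}$ {\it bad} for $H$ if $d(\pi(u),q\pi(u'))\le2\theta$ for some $u,u'\in H\setminus\{1\}$. If $Q_0\le Q$ contains no bad elements, then $\la H,Q_0\ra=H*Q_0$. Indeed, Lemma \ref{lem:chain}(a), applied to $g_i=q_ih_i$, shows that $q_1h_1\cdots q_kh_k\ne1$ for non-trivial $q_i\in Q_0$ and $h_i\in H$. By Lemma \ref{lem:cluster}(a), there are no bad elements if $\alpha\le10\theta$ on $H\setminus\{1\}$.

(a) By Lemma \ref{lem:chain}(b), $\alpha\le3\theta$ on $H\setminus\{1\}$.

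(b) We may assume that $\alpha(h)>10\theta$ for some $h\in H\setminus\{1\}$. Put $z_\pm=\pi(h^{\pm1})$. If $q$ is bad, then Lemma \ref{lem:cluster}(b) and deepness show that $q$ or $q^{-1}$ takes $z_-$ to within $8\theta$ of $z_+$. By deepness again, at most one element of $Q$ does so. Hence there is at most one bad element up to inversion.

(c) Suppose first that $\alpha(qf)\le2\theta$ for some $q\in Q$, and put $H=\la qf\ra$. Malnormality gives $H\cap P=\{1\}$. The last claim of Lemma \ref{lem:cluster}(b), with $u=qf$, shows that $\alpha\le10\theta$ on $H\setminus\{1\}$. So $\la H,Q\ra=H*Q$.

Otherwise $d(q\pi(f),\pi(f^{-1}))>2\theta$ for all $q\in Q$. Consider a word
$$q_1f^{\sigma_1}\cdots q_kf^{\sigma_k}q_{k+1},\qquad k\ge1,\ q_i\in Q,\ \sigma_i=\pm1,$$
in which $q_{i+1}\ne1$ whenever $\sigma_{i+1}=-\sigma_i$. For $i<k$ we have
$$d(\pi(f^{-\sigma_i}),q_{i+1}\pi(f^{\sigma_{i+1}}))>2\theta,$$
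by our assumption if the signs agree, and by deepness if they differ. By Lemma \ref{lem:chain}(a) the word is non-trivial in $G$. Hence $\la Q,f\ra=Q*\la f\ra$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $P=\la a\ra*\la b\ra$ be given by Lemma \ref{lem:he}. Fix a large $m$, choose pairwise distinct powers $n_{ij}$ of $3$, and put
$$s_i=a^{n_{i1}}b^{n_{i1}}\cdots a^{n_{im}}b^{n_{im}},\qquad S=\{s_1,s_2,\dots\},\qquad Q=\la S\ra .$$
Let $T$ be the Bass--Serre tree of $P$, whose edges are the elements of $P$. In a reduced word in $S^{\pm1}$, two syllables may merge at a junction, but they never cancel. So $S$ is a basis of $Q$, and the non-trivial elements of $Q$ have translation length at least $2m-1$ on $T$. Translation length is a conjugacy invariant and $\hat d$-balls are finite. Hence, for large $m$, the subgroup $Q$ is deep for the projection of Lemma \ref{lem:proj}(b).

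We shall also apply Lemma \ref{lem:pp} inside $P$. Let $A$ be the smallest subtree of $T$ containing the edges from $Q$. Any two adjacent edges $x,y$ of $A$ lie on a geodesic whose first and last edges are in $Q$. Thus $x^{-1}y$ is a syllable in the normal form of an element of $Q$, and $Qx$ is the coset of the prefix preceding this syllable. The possible syllables are
$$a^{\pm n_{ij}},\quad b^{\pm n_{ij}},\quad a^{n_{i'1}-n_{i1}},\quad b^{n_{im}-n_{i'm}}\qquad(i\ne i').$$
They are pairwise distinct, so each determines the letter or junction in which it occurs and its place there. Therefore $x^{-1}y$ determines $Qx$.

If $h\in P$ and $x,y$ also lie in $hA$, we get $Qh^{-1}x=Qx$, that is, $h\in Q$. So $A\cap hA$ contains at most one edge for $h\in P\setminus Q$. In particular $Q$ is malnormal in $P$. By Lemma \ref{lem:proj}(a), the subgroup $Q$ of $P$ has a $\theta$-projection with an absolute constant $\theta$, for which $Q$ itself is deep if $m$ is large.

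Part (b) now follows from Lemma \ref{lem:pp}(c), applied in $G$ if $f\notin P$ and in $P$ if $f\in P\setminus Q$.

To prove (a), note that $H$ is elliptic on $\Gamma$ or virtually cyclic, by Lemma \ref{lem:acyl}(a). If $H\cap P=\{1\}$, we use Lemma \ref{lem:pp}. In the elliptic case any $s$ will do, and in the virtually cyclic case we take a letter $s$ occurring in $q_0$.

Suppose that $1\ne p\in H\cap P$. We claim that $H\le P$. If $H$ is virtually cyclic, then it normalizes a non-trivial subgroup of $\la p\ra$, and malnormality applies. If $H$ is elliptic and $h\in H\setminus P$, then $\alpha(p^nh)=\hat d(p^n\pi(h),\pi(h^{-1}))$ exceeds any given bound for some $n$, contrary to Lemma \ref{lem:chain}(b). This proves the claim. Since non-cyclic free groups are acylindrically hyperbolic, $H=\la f\ra$ for some $f\in P\setminus\{1\}$.

If $f\notin Q$, then $S\cup\{qf\}$ is a free basis of $\la Q,f\ra$ for some $q\in Q$, and hence so is $S\cup\{f\}$. If $f\in Q$, choose $s\in S$ occurring in $f$. Write $f=q_1f'q_2$, where $q_1,q_2\in\la S\setminus\{s\}\ra$ and the reduced word $f'$ begins and ends with letters $s^{\pm1}$. All non-trivial powers of $f'$ also begin and end with such letters. So $(S\setminus\{s\})\cup\{f'\}$ freely generates a free subgroup, and we may replace $f'$ with $f$ in this basis.
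\end{proof}

\section{Barriers}

From now on $G$ and its action on $X$ are as in Theorem \ref{thm:count}. We write $|u|$ for the word length and put $\beta(R)=|B(R)|$. By submultiplicativity,
$$e^{\omega R}\le\beta(R)\le e^{\omega R+o(R)}.$$

Let $P=\la g_0\ra$ be given by Lemma \ref{lem:acyl}(b), and let $\pi$ be the $\theta$-projection of Lemma \ref{lem:proj}(a) for $A=Po$. We identify $Po$ with $P$ and extend $\pi$ by $\pi(p)=p$ for $p\in P$. For a coset $Y=yP$ and $x,x'\in G$, put
$$\pi_Y(x)=y\pi(y^{-1}x),\qquad d_Y(x,x')=d(\pi_Y(x)o,\pi_Y(x')o).$$
These definitions are $G$-equivariant. The map $\pi_Y$ is constant on each coset $Y'\ne Y$, so such cosets may be used as arguments. In this notation (P2), (P3) and Lemma \ref{lem:chain}(a) give the following.

\begin{itemize}
\item[(B1)] If $Y\ne Y'$ and $d_Y(x,Y')>\theta$, then $d_{Y'}(x,Y)\le\theta$.
\item[(B2)] For each $v$ there are only finitely many $Y$ with $d_Y(1,v)>\theta$. Consequently, for $|v|\le L$ the numbers $d_Y(x,xv)$ are bounded in terms of $L$. If moreover $d_Y(x,xv)>\theta$, then so are the word distances from $x$ to $\pi_Y(x)$ and $\pi_Y(xv)$.
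\item[(B3)] If consecutive terms of $Y_0,\dots,Y_k$, $k\ge1$, are distinct and $d_{Y_i}(Y_{i-1},Y_{i+1})>2\theta$ for $0<i<k$, then $Y_k\ne Y_0$ and $d_{Y_0}(Y_1,Y_k)\le\theta$.
\end{itemize}

Let $N_r(v)$ be the number of cosets $Y$ with $d_Y(1,v)>r$. Fix a large constant $K\ge\theta$, and call $Y$ a {\it barrier} of $v$ if $d_Y(1,v)>K$. By (H2), some subsegment of $[o,vo]$ of length $K/2$ then lies in a neighbourhood of $Yo$ whose radius does not depend on $K$. We choose one and call it the {\it shadow} of $Y$. For $K$ large enough we have:

\begin{itemize}
\item[(B4)] The midpoints of the shadows of distinct barriers of $v$ are at least $1$ apart; in particular $N_K(v)\le\|v\|+1$. No non-trivial elliptic element moves all points of a shadow by at most $(C_1+4)\delta$.
\end{itemize}

Indeed, the bound on projections in Lemma \ref{lem:acyl}(b) bounds the overlap of two shadows independently of $K$. It also forces an element moving a shadow so little to preserve $Y$, and hence to be trivial or loxodromic.

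We shall show that a generic element has linearly many barriers. The first step is an analogue of the bound on branching in a tree with given leaves. For a finite non-empty set $E\subset G$, let $k_Y(E)$ be the largest number of points of $E$ with pairwise $d_Y$-distances greater than $12\theta$.

\begin{lem}\label{lem:branch}
$\sum_Y\max\{k_Y(E)-2,0\}\le|E|$.
\end{lem}

\begin{proof}
Fix $e\in E$. For each $Y$ with $k_Y(E)\ge3$, choose a set $E_Y\subset E$ of $k_Y(E)-1$ points with pairwise $d_Y$-distances greater than $12\theta$, all at $d_Y$-distance greater than $6\theta$ from $e$.

Write $Y\prec Y'$ if $Y\ne Y'$ and $d_Y(e,Y')>3\theta$. If $Y\prec Y'\prec Y''$, then $d_{Y'}(Y,Y'')>2\theta$ by (B1). So by (B3) the relation $\prec$ has no cycles, and every finite non-empty family of cosets has a minimal member.

Call a finite family $\mathcal C$ of our cosets {\it connected} if the intersection graph of the sets $E_Y$, $Y\in\mathcal C$, is connected. Let $V(\mathcal C)$ be the union of these sets. We claim that if $\mathcal C$ is connected and $Y_*$ is minimal in it, then
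$$|V(\mathcal C)|=1+\sum_{Y\in\mathcal C}(|E_Y|-1)\quad\mbox{and}\quad d_{Y_*}(e,x)>4\theta\ \mbox{ for all }x\in V(\mathcal C).$$
We use induction on $|\mathcal C|$. Let $\mathcal C'$ be a component of $\mathcal C\setminus\{Y_*\}$, with a minimal member $Y'$. Minimality of $Y_*$ gives $d_{Y'}(e,Y_*)\le3\theta$. By induction every $x\in V(\mathcal C')$ satisfies $d_{Y'}(x,Y_*)>\theta$, whence $d_{Y_*}(x,Y')\le\theta$. So $V(\mathcal C')$ has $d_{Y_*}$-diameter at most $2\theta$. It meets $E_{Y_*}$ by connectedness, and therefore does so in exactly one point. Both parts of the claim follow.

Summing over the components of an arbitrary finite family proves the lemma.
\end{proof}

The next lemma says that a word geodesic cancels few of the barriers which it has crossed.

\begin{lem}\label{lem:back}
Put $K'=K+30\theta$. For every $\e>0$ there is $D$ such that, whenever $u=v_0\cdots v_m$ and $|u|=\sum|v_i|$, we have
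$$\sum_{i=0}^mN_{K'}(v_i)\le N_K(u)+\e|u|+D(m+1).$$
\end{lem}

\begin{proof}
Take a word geodesic from $x_0=1$ to $x_{m+1}=u$ through the points $x_i=v_0\cdots v_{i-1}$. Fix an integer $L\ge2/\e$. Let $E$ consist of the $x_i$ and every $L$-th vertex of the geodesic. Let $E_i$ be the part of $E$ from $x_i$ to $x_{i+1}$ inclusive. Then
$$|E|\le\sum|E_i|\le|u|/L+2(m+1).$$

We must count the pairs $(i,Y)$ with $d_Y(x_i,x_{i+1})>K'$. Discard those with $k_Y(E_i)\ge3$. By Lemma \ref{lem:branch} there are at most $\sum|E_i|$ of them.

Say that two points are {\it $Y$-close} if their $d_Y$-distance is at most $12\theta$. A {\it jump} for $(i,Y)$ consists of two consecutive points of $E$, one $Y$-close to $x_i$ and the other $Y$-close to $x_{i+1}$. For each remaining pair, every point of $E_i$ is $Y$-close to $x_i$ or $x_{i+1}$, so we can choose a jump in $E_i$.

The two points of a jump are at $d_Y$-distance greater than $\theta$. By (B2) and properness of the orbit $Po$, there is $M=M(L)$ such that both points of any jump lie within word distance $M$ of both $\pi_Y(x_i)$ and $\pi_Y(x_{i+1})$. We enlarge $M$ so that $Y$-close points of $Y$ are within word distance $M$ of each other.

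Discard the pairs whose chosen jump has a point within word distance $3M$ of $x_i$ or $x_{i+1}$. For these pairs $Y$ meets the ball of radius $4M$ about $x_i$ or $x_{i+1}$. So there are at most $2\beta(4M)(m+1)$ of them.

Now fix $Y$, and suppose that $n\ge1$ pairs $(i,Y)$ remain. Their chosen jumps are more than $3M$ apart, since they lie on a geodesic. So the corresponding $2n$ points $x_i,x_{i+1}$ are pairwise not $Y$-close, and $k_Y(E)\ge2n$. If $k_Y(E)\ge3$, this gives $n\le k_Y(E)-2$. By Lemma \ref{lem:branch}, such cosets contribute at most $|E|$ pairs in total.

If $k_Y(E)=2$, then $n=1$, and every point of $E$ is $Y$-close to $x_i$ or $x_{i+1}$. All jumps lie within $2M$ of the chosen one, and hence in $E_i$. So $1$ is $Y$-close to $x_i$ and $u$ is $Y$-close to $x_{i+1}$. Thus $Y$ is a barrier of $u$. Adding up the four contributions completes the proof.
\end{proof}

\begin{lem}\label{lem:gap}
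There are $\e\in(0,1)$ and $\omega'<\omega$ such that the set
$$\mathcal N=\{u\in G: N_K(u)\le\e|u|\}$$
satisfies $|\mathcal N\cap B(R)|\le e^{\omega'R}$ for all large $R$.
\end{lem}

\begin{proof}
Fix $h\notin P$ and let $v\in G$. By (B1) for the cosets $P$ and $h^{-1}P$, one of the numbers $d_P(1,v)$, $d_P(1,hv)$ is bounded independently of $v$. Applying this also to $v^{-1}$ and using (B2), we find $y\in\{1,h\}v\{1,h^{-1}\}$ with $d_P(1,y^{\pm1})$ bounded. If $y\in P$, then $|y|$ is bounded, and we replace $y$ with $hy$. So there is a constant $C$ such that each $v$ has a modification
$$y\in\{1,h,h^2\}\,v\,\{1,h^{-1}\}\quad\mbox{with}\quad y\notin P,\quad d_P(1,y^{\pm1})\le C .$$
By (B2) we may also assume that $N_{K'+C}(y)\le N_{K'}(v)$. Put $K''=K'+C+2\theta$, and fix $p\in P$ with $\|p\|>K''+2C+2\theta$. None of these choices depends on $\e$.

Let $\e>0$ be small, let $D$ be given by Lemma \ref{lem:back}, and put $m=\lfloor\e R/(D+2)\rfloor$, with $R$ large. For each $u\in\mathcal N$ of length $R$ fix a shortest word. Cut it at any $m$ of its $R-1$ inner positions, to get $u=v_0\cdots v_m$. Let $y_i$ be the modification of $v_i$, and put
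$$s=y_0py_1p\cdots py_m,\qquad z_i=y_0p\cdots py_{i-1},\qquad Y_i=z_iP\quad(1\le i\le m+1).$$
Put also $Y_0=P$. For $1\le i\le m$, the points $\pi_{Y_i}(Y_{i-1})$ and $\pi_{Y_i}(Y_{i+1})$ are within $d_{Y_i}$-distance $C$ of $z_i$ and $z_ip$ respectively. By (B3) the cosets $Y_i$ are distinct, and
\begin{equation}\label{eq:mark}
d_{Y_i}(Y_j,z_i)\le C+\theta\ \ (j<i),\qquad d_{Y_i}(Y_j,z_ip)\le C+\theta\ \ (j>i).
\end{equation}
In particular $d_{Y_i}(1,s)>K''$ for $1\le i\le m$.

Let $Y\ne Y_0,\dots,Y_{m+1}$. By (B1), for each $i$ we have $d_Y(1,Y_i)\le\theta$ or $d_Y(s,Y_i)\le\theta$. The first holds for $i=0$ and the second for $i=m+1$. So $d_Y(1,s)\le d_Y(Y_i,Y_{i+1})+2\theta$ for some $i$. Using Lemma \ref{lem:back}, we conclude that
$$N_{K''}(s)\le m+2+\sum N_{K'}(v_i)\le3\e R .$$

Given $s$, there are thus at most $\binom{\lfloor3\e R\rfloor}{m}$ possibilities for the set $\{Y_1,\dots,Y_m\}$. Its order is determined, because $d_{Y_i}(1,Y_j)>K''$ for $j>i$, and so $d_{Y_j}(1,Y_i)\le\theta$. By \eqref{eq:mark} with $j=0$, each $z_i$ then has boundedly many possible values. These elements determine the $y_i$, and each $y_i$ leaves at most six possibilities for $v_i$. The $v_i$ determine $u$ and the cuts. Finally, $|s|\le R+(|p|+3|h|)(m+1)$. So the number $n_R$ of elements of $\mathcal N$ of length $R$ satisfies
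$$n_R\binom{R-1}{m}\le C_2^{m+1}\beta(R)\binom{\lfloor3\e R\rfloor}{m},$$
where $C_2\ge1$ does not depend on $\e$. Hence $n_R\le C_2(4\e C_2)^m\beta(R)$. Taking $\e=1/(8C_2)$ proves the lemma.
\end{proof}

\section{Proof of the counting result}

For each $u\in G$ we fix a geodesic $\gamma_u=[o,uo]$ and a shortest word representing $u$. Prefixes and subwords of $u$ always refer to this word. Let $C_0$ be a large absolute constant, and let $\Delta\ge10\delta$. We say that $s$ satisfies the small cancellation condition $C(\Delta)$ if $\|s\|\ge C_0\Delta$ and there are no $h\ne1$ and $I\subset\gamma_s$ of length $\Delta$ such that $hI$ is matched with a subsegment of $\gamma_s$.

\begin{lem}\label{lem:sc}
If $s$ satisfies $C(\Delta)$, then $s$ is a partner of every elliptic subgroup. If such an $s$ is not a partner of an element $f\ne1$, then $f=s^kt$, where $k\ne0$ and $t$ has finite order.
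\end{lem}

\begin{proof}
The Gromov product of $s^{-1}o$ and $so$ at $o$ is less than $\Delta$, by $C(\Delta)$ with $h=s^{-1}$. By (H3), the line $A=\bigcup_is^i\gamma_s$ is $O(\Delta)$-quasi-convex, and $s$ has stable translation length at least $C_0\Delta-O(\Delta)$.

Let $h\notin\la s\ra$. Suppose that the projection of $hA$ to $A$ has diameter greater than $C'\Delta$, where $C'\le C_0$ is a large absolute constant. By (H2) and (H3), the lines $A$ and $hA$ have subpaths which fellow travel within $O(\Delta)$ for a length $C'\Delta/2$. Each subpath contains at most one vertex. Cutting at these vertices, we find subsegments of some $s^i\gamma_s$ and $hs^j\gamma_s$, of length at least $C'\Delta/6-O(\Delta)$, whose endpoints are $O(\Delta)$-close. By (H1) this contradicts $C(\Delta)$, as $s^{-i}hs^j\ne1$.

So these projections have diameter at most $C'\Delta$. The subgroup $\la s\ra$ is malnormal, since $\la s\ra\cap h\la s\ra h^{-1}$ preserves such a projection. Lemma \ref{lem:proj}(a) gives an $O(C'\Delta)$-projection for $\la s\ra$, and $\la s\ra$ is deep if $C_0$ is large compared with $C'$. The first claim follows from Lemma \ref{lem:pp}(a).

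The second claim is clear if $f\in\la s\ra$. Otherwise, by Lemma \ref{lem:pp}(c), $s$ is a partner of $t=s^{-k}f$ for some $k$, and $k\ne0$ by assumption. If $t$ had infinite order, then $\{s,t\}$, and hence $\{s,f\}$, would be a basis of a free subgroup.
\end{proof}

Two such elements which fail for the same $f$ consist of essentially the same pieces.

\begin{lem}\label{lem:pieces}
Let $s,s'$ satisfy $C(\Delta)$, with $\|s\|\le\|s'\|$. Suppose that $s^kt=s'^jt'$, where $k\ne0$ and $t,t'$ are elliptic. Then $\gamma_s$ can be cut into $O(1)$ subsegments, each of which either has length $O(\Delta)$ or has a translate matched with a subsegment of $\gamma_{s'}$.
\end{lem}

\begin{proof}
Geodesics in this proof are oriented, and a bar denotes reversal. Write $\sigma\preceq(\sigma_1,\dots,\sigma_r)$ if $\sigma$ can be cut into $O(1)$ subsegments, each of which has length $O(\Delta)$ or is matched, preserving orientation, with a subsegment of a translate of some $\sigma_i$. This relation is preserved if all orientations are reversed. By (H1) it is transitive at the cost of increasing the constants, and we shall use transitivity only a bounded number of times. Thinness of triangles gives $[x,z]\preceq([x,y],[y,z])$.

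We first show that, if $w=ab$ with $a,b$ elliptic, then
\begin{equation}\label{eq:rev}
\gamma_w\preceq\bar\gamma_w .
\end{equation}
Let $X_a$ and $X_b$ be the sets of points moved by at most $C_1\delta$ by $a$ and $b$ respectively. Choose $x\in X_a$ and $y\in X_b$ with $d(x,y)\le d(X_a,X_b)+1$.

If $d(x,y)=O(\delta)$, then $d(y,wy)=O(\delta)$. Up to an error $O(\delta)$, the first halves of $\gamma_w$ and $\bar\gamma_w$ then follow initial segments of $[o,y]$ and $w[o,y]$ of the same length. This gives \eqref{eq:rev}.

Suppose that $d(x,y)$ exceeds a large absolute multiple of $\delta$. By (H4) the midpoint of $[y,ay]$ lies in $X_a$, so $d(y,ay)\ge2d(x,y)-2$. Likewise $d(x,bx)\ge2d(x,y)-2$. Hence the $w$-invariant broken geodesic with vertices
$$\dots,\ y,\ x,\ wy,\ wx,\ w^2y,\ \dots$$
has Gromov products $O(\delta)$. Its side $[x,wy]$ is $O(\delta)$-close to $a[x,y]$. Let $z$ be a projection of $o$ to this line. By (H2) and (H3), $\gamma_w$ follows $[o,z]$, $[z,wz]$ and $[wz,wo]$ in turn. The first and third segments are reversed translates of each other. The second follows one full period of the line, so
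$$[z,wz]\preceq([y,x],[x,y]),\qquad [y,x]\preceq[z,wz],\qquad [x,y]\preceq[z,wz].$$
Reversing the last two relations gives $[z,wz]\preceq[wz,z]$, and \eqref{eq:rev} follows.

Now let $w=t't^{-1}$, $\sigma=[o,s^ko]$ and $\sigma'=[o,s'^jo]$. Since $s^k=s'^jw$, we have $\sigma\preceq(\sigma',\gamma_w)$ and $\bar\gamma_w\preceq(\bar\sigma,\sigma')$. By \eqref{eq:rev}, $\sigma\preceq(\sigma',\bar\sigma)$.

Orient $\gamma_s$ according to the sign of $k$. By (H3), $\sigma$ follows a broken line of translates of $\gamma_s$, and $\sigma'$ follows one of translates of $\gamma_{s'}$ or $\bar\gamma_{s'}$. In particular $\gamma_s\preceq\sigma$, so $\gamma_s\preceq(\sigma',\bar\sigma)$. The subsegments involved here have length at most $\|s\|\le\|s'\|$, so each runs along $O(1)$ sides of these broken lines. Thus $\gamma_s\preceq(\gamma_{s'},\bar\gamma_{s'},\bar\gamma_s)$.

Finally, a piece matched with a part of $h\bar\gamma_s$ has length less than $\Delta$. For $h\ne1$ this is $C(\Delta)$, and for $h=1$ it holds because $\gamma_s$ is a geodesic and $\Delta>2\delta$.
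\end{proof}

Next we convert matches in $X$ into relations between subwords. Let $\lambda\ge1$ be an upper bound for $\|a\|$ over the generators $a$. For every prefix $a$ of $u$, choose a point of $\gamma_u$ nearest to $ao$. For $x\in\gamma_u$, let $u(x)$ be the shortest prefix whose chosen point lies in $[x,uo]$. By (H2), that point is within $\lambda+O(\delta)$ of $x$. Put
$$u[x,y]=u(x)^{-1}u(y).$$
The length of $u(x)$ is monotone in $x$. So $u[x,y]$ is a subword of $u$ or the inverse of one, and non-overlapping subsegments of $\gamma_u$ give non-overlapping subwords, in the same order.

\begin{lem}\label{lem:words}
For every $\eta>0$ there are a finite set $\Phi\subset G$ and a constant $M$ such that the following holds for large $R$. Let $u,u'\in B(R)$ and $h\in G$. Let $I\subset\gamma_u$ have length at least $4\eta R$, and let $hI$ be matched with a subsegment of $\gamma_{u'}$. Then there are $x,y\in I$, within $\eta R$ of the initial and terminal points of $I$ respectively, such that
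$$d(u(x)o,x)\le M,\qquad d(u(y)o,y)\le M,\qquad u[x,y]\in\Phi\,u'[x',y']\,\Phi .$$
Here $x',y'\in\gamma_{u'}$ are the points matched with $hx,hy$. In particular $|u[x,y]|\ge\eta R/\lambda$.
\end{lem}

\begin{proof}
Let $D$ be a large constant, depending only on $\lambda$ and the action. In the initial part of $I$ of length $\eta R$, take $\lfloor\eta R/D\rfloor$ non-overlapping subsegments of length $D$. The corresponding subwords of $u$ and $u'$ have total length at most $2R$. So one of these subsegments, say $[x,z]$, satisfies
$$|u[x,z]|\le L,\quad |u'[x',z']|\le L,\qquad\mbox{where }L=3D/\eta .$$

By (H2), a geodesic from $u(x)o$ to $u(z)o$ passes within $O(\lambda+\delta)$ of $x$ and $z$. This bounds $d(u(x)o,x)$. Let $\Sigma$ be a finite $1$-net in the union of the geodesics $\gamma_v$ with $|v|\le L$. Then $u(x)^{-1}x$ and $u(x)^{-1}z$ lie within $O(\lambda+\delta)$ of $\Sigma$, and so do $u'(x')^{-1}x'$ and $u'(x')^{-1}z'$.

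Hence the element $c_x=u'(x')^{-1}hu(x)$ takes two points of $\Sigma$, at least $D-O(\lambda+\delta)$ apart, to within $O(\lambda+\delta)$ of two points of $\Sigma$. If $D$ is large enough, acylindricity allows only finitely many such elements for each choice of the four points. Let $\Phi$ consist of all these elements and their inverses.

Choose $y$ and $c_y$ in the same way in the terminal part of $I$. Then $u[x,y]=c_x^{-1}u'[x',y']c_y$. The last claim holds because $\|u[x,y]\|\ge2\eta R-2M$.
\end{proof}

We say that a property holds for {\it almost all} $s\in B(R)$ if, for some $c>0$ and all large $R$, it fails for at most $e^{-cR}\beta(R)$ of them. We shall use that, for $n\le R$, there are at most $e^{\omega n+o(R)}$ tuples of boundedly many elements with total word length at most $n$. Let $\e$ and $\mathcal N$ be as in Lemma \ref{lem:gap}.

\begin{lem}\label{lem:generic}
Let $0<\eta\le\e/(3C_0)$. Almost all $s\in B(R)$ have the following properties.
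\begin{itemize}
\item[(i)] No subword of $s$ of length at least $\eta R$ belongs to $\mathcal N$.
\item[(ii)] $s$ satisfies $C(\eta R)$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{lem:gap}, at most $e^{\omega R-(\omega-\omega')\eta R+o(R)}$ elements violate (i). This holds for every $\eta>0$. Almost all $s$ also have $|s|\ge R/2$. For such $s$ satisfying (i), (B4) gives $\|s\|\ge\e R/2-1\ge C_0\eta R$.

Put $\ell=\eta R$. Suppose that $h\ne1$, that $I\subset\gamma_s$ has length $\ell$, and that $hI$ is matched with a subsegment of $\gamma_s$. We claim that, for a small $\mu>0$ depending only on the action, one of the following holds.
\begin{itemize}
\item[(A)] There are two disjoint subsegments of $\gamma_s$ of length $\mu\ell$ such that a translate of one is matched with the other.
\item[(B)] A non-trivial elliptic element moves all points of some subsegment of $\gamma_s$ of length $\mu\ell$ by at most $C_1\delta$.
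\end{itemize}

Assume that (A) fails. Then each subsegment of $I$ of length $\mu\ell$ meets the subsegment of $\gamma_s$ matched with its $h$-translate. So $h$ moves every point of $I$ by at most $2\mu\ell+2\delta\le3\mu\ell$. If $h$ is elliptic, (H4) gives (B).

If $h$ is loxodromic, then by Lemma \ref{lem:acyl}(a) there is $k$, depending only on the action, such that (H5) applies to $h^k$. The segment $I$ lies within $3k\mu\ell$ of the resulting line, along which $h^k$ translates by $O(k\mu\ell)$. So a suitable power of $h^k$ takes the endpoints of the first third of $I$ to within $O(k\mu\ell)$ of those of the last third. For small $\mu$, (H1) gives (A), a contradiction. This proves the claim.

We now apply Lemma \ref{lem:words} with $\mu\eta/4$ in place of $\eta$ and with $u=u'=s$. Put $\kappa=\mu\eta/(4\lambda)$.

In case (A), $s$ has non-overlapping subwords $v,v'$ with $|v|\ge\kappa R$ and $v\in\Phi v'^{\pm1}\Phi$. Up to boundedly many choices, $s$ is determined by $v'$ and the three complementary subwords, whose total length is at most $(1-\kappa)R$. So there are at most $e^{\omega(1-\kappa)R+o(R)}$ such $s$.

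In case (B), we match the given subsegment with itself. We obtain a decomposition $s=avb$ into subwords, with $|v|\ge\kappa R$, such that $ao$ and $avo$ lie within $M$ of this subsegment. By (H1), a non-trivial elliptic element moves all points of $\gamma_v$ at distance at least $M$ from the ends by at most $(C_1+4)\delta$. By (B4), every shadow comes within $M$ of an end of $\gamma_v$, so $N_K(v)\le2(M+K+1)$. Thus $v\in\mathcal N$ for large $R$. By (i) with $\kappa$ in place of $\eta$, almost all $s$ have no such subword.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Let $\eta>0$ be small, and let $U$ be the set of $s\in B(R)$ satisfying (i) and (ii) of Lemma \ref{lem:generic}. Almost all elements of $B(R)$ lie in $U$. So parts (b) and (c) follow from Lemma \ref{lem:sc}.

For $f\ne1$, let $U_f$ be the set of elements of $U$ which are not partners of $f$. If it is non-empty, fix $s'\in U_f$ with $\|s'\|$ maximal, and let $s\in U_f$. By Lemmas \ref{lem:sc} and \ref{lem:pieces}, $\gamma_s$ can be cut into $O(1)$ subsegments of two kinds. Those of the first kind have length $O(\eta R)$. Those of the second kind have length at least $4\eta R$ and a translate matched with a subsegment of $\gamma_{s'}$. Applying Lemma \ref{lem:words} to the latter, we obtain, for large $R$, a decomposition into subwords
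$$s=w_0v_1w_1\cdots v_nw_n,\qquad n=O(1),\qquad \|w_i\|=O(\eta R),$$
in which $v_i\in\Phi(v_i')^{\pm1}\Phi$ for some subword $v_i'$ of $s'$.

There are at most $2|\Phi|^2(R+1)^2$ possibilities for each $v_i$. By (i) and (B4), each $w_i$ satisfies either $|w_i|<\eta R$ or $\e|w_i|<N_K(w_i)\le\|w_i\|+1$. So $\sum|w_i|=O(\eta R/\e)$. Therefore, uniformly in $f$,
$$|U_f|\le\exp\big(O(\omega\eta R/\e)+o(R)\big).$$

Since $\e$ does not depend on $\eta$, we can choose $\eta$ so that $|U_f|\le\beta(R)^{\zeta/2}$ for all $f\ne1$ and all large $R$. If $|F|\le\beta(R)^{1-\zeta}$, then the number of elements of $U$ which are not common partners of $F$ is at most
$$\beta(R)^{1-\zeta/2}\le e^{-\omega\zeta R/2}\beta(R).$$
This proves (a).
\end{proof}

\end{document}
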